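\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\TLT}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ip}{\mathit{Insertpoint}}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ax}{axis}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Tree-like tableaux in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aval, Boussicault and Nadeau proved that each tree-like tableau of size $n+1$ arises exactly once by inserting a point in a tableau of size $n$. We extend this theorem from the plane to every dimension $d$. Our tableaux are pointed Ferrers diagrams in $\NN^d$, those of box shape are the $d$-dimensional non-ambiguous trees, and a tableau of size $n$ has $(d-1)n+1$ insertions. For $d\ge3$ the allowed diagrams depend on the points. We prove that this cannot be avoided: no class of diagrams has an insertion that respects trees. There is instead a canonical weight on diagrams, defined by volumes, with a random insertion that keeps the old points in their relative positions. For $d\ge 3$ no integer weight has such an insertion.
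\end{abstract}

\maketitle

\section*{Introduction}

A tree-like tableau is a binary tree drawn in a Ferrers diagram in such a way that the nodes determine the edges. These objects were introduced by Aval, Boussicault and Nadeau~\cite{ABN}, whose main theorem is a bijection $\ip$ from tableaux of size $n$ with a marked boundary edge to tableaux of size $n+1$. Related insertions are now known for Dyck tableaux~\cite{ABD1}, for staircase tableaux~\cite{ABD2,LZ} and for tableaux attached to Dyck tilings~\cite{Shi}, and bijections with permutations have been extended to rhombic tableaux~\cite{CKMN}. All of these objects are planar.

Tree-like tableaux of rectangular shape are called non-ambiguous trees~\cite{ABBS}. Aval, Boussicault, Delcroix-Oger, Hivert and Laborde-Zubieta~\cite{ABDHL} defined non-ambiguous trees in every dimension. Their work raises the question of doing the same for tree-like tableaux and their insertion. To our knowledge this has not been done, and it is the subject of this article.

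We define tree-like tableaux in $\NN^d$ (Definition~\ref{defi:tlt}), so that those of box shape are exactly the non-ambiguous trees of dimension $(d,1)$ of~\cite{ABDHL}. Boundary edges are replaced by \emph{rays}, the axis-parallel lines through the points. Our main result is Theorem~\ref{thm:insertion}:\medskip

\emph{For every $d\ge2$ there is an explicit bijection $\ip_d$ between
\begin{enumerate}
\item tableaux of dimension $d$ and size $n$ with one of their $(d-1)n+1$ rays marked, and
\item tableaux of dimension $d$ and size $n+1$.
\end{enumerate}
It adds a leaf to the tree on the marked ray, and $\ip_2=\ip$.}\medskip

Hence there are $d(2d-1)\cdots((n-1)(d-1)+1)$ tableaux of size $n$, and those with a given tree are counted by a hook formula. The construction is an induction on the dimension, in which each step uses the planar theorem.

In the plane, every diagram containing the points is allowed. For $d\ge3$, our condition on the diagram involves the points. One would prefer to fix a class of diagrams once and for all, for instance a suitable class of plane partitions, and to allow all trees drawn in them. Theorem~\ref{thm:noclass} shows that this is impossible:\medskip

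\emph{For $d\ge3$, whatever class of diagrams is chosen, the resulting objects have no insertion bijection that respects trees.}\medskip

What replaces such a class is a weight on diagrams. It is symmetric in the coordinates, and equals $1$ on boxes and on planar diagrams. It has a random insertion which is \emph{local}: the new point goes at the end of the ray, and the old points keep their relative positions (Theorem~\ref{thm:volume}). We characterize this weight (Theorem~\ref{thm:unique}), and show that no integer weight has a local insertion when $d\ge3$ (Theorem~\ref{thm:parity}). The bijection $\ip_d$ itself is local on the rays of one direction, but in general not on the others (Remark~\ref{rem:local}).
\medskip

The article is organized as follows. Section~\ref{sec:defs} fixes notation and recalls the planar theorem. Section~\ref{sec:insertion} constructs the tableaux and their insertion, and derives enumeration formulas. Section~\ref{sec:classes} rules out classes of diagrams, and Section~\ref{sec:weights} deals with weights. Section~\ref{sec:conclusion} lists what remains open.

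\section{Definitions and Notation}
\label{sec:defs}

\subsection{Basic definitions}

Let $\NN=\{0,1,2,\ldots\}$. We order $\NN^d$ componentwise and write $\ee_1,\ldots,\ee_d$ for the unit vectors. A \emph{diagram} is a finite nonempty order ideal $F$ of $\NN^d$, and its elements are \emph{cells}. Its \emph{format} is $m=(m_1,\ldots,m_d)$, where $m_i$ is the largest $i$th coordinate of a cell. It is a \emph{box} if $m\in F$. In examples we write $210$ for the cell $(2,1,0)$.
\medskip

\noindent{\bf Trees:} A \emph{$d$-coloured tree} $B$ is a finite rooted tree in which each non-root node has a colour in $\{1,\ldots,d\}$. The edge to the parent gets the same colour. The \emph{size} of $B$ is its number $n$ of nodes, and its \emph{format} is $(m_1,\ldots,m_d)$, where $m_i$ counts the nodes of colour $i$. The tree is \emph{$d$-ary} if siblings always have distinct colours. A \emph{leaf} is a node without children.

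An \emph{increasing labelling} of $B$ is a bijection from the nodes to $\{0,\ldots,n-1\}$ which increases away from the root. By the hook formula~\cite[\S5.1.4]{Knuth}, their number is
\[
\inc(B)=\frac{n!}{\prod_v h_v},
\]
where $h_v$ is the size of the subtree rooted at $v$.

\subsection{Drawings and non-ambiguous trees}

\begin{defi}[Pointed diagram]
A \emph{drawing} of a $d$-coloured tree $B$ of format $m$ is a map $p$ from its nodes to $\NN^d$ such that:

(1) the root is sent to $0$;

(2) if $v$ has colour $i$ and parent $u$, then $p(v)-p(u)$ is a positive multiple of $\ee_i$;

(3) the $i$th coordinates of the nodes of colour $i$ are $1,\ldots,m_i$, in some order.

The cells $p(v)$ are the \emph{points}. A \emph{pointed diagram on $B$} is a drawing of $B$ together with a diagram of format $m$ containing all the points.
\end{defi}

A drawing amounts to choosing, for each colour, a total order on the nodes of that colour in which ancestors come first. The $i$th coordinate of $p(v)$ is then the rank of the last node of colour $i$ on the path from the root to $v$, or $0$ if there is none. Thus, up to reversing the orders, the drawings of $d$-ary trees are the non-ambiguous trees of dimension $(d,1)$ of~\cite{ABDHL}.

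A \emph{ray} of direction $i$ is a line parallel to $\ee_i$ that contains a point. A \emph{strand} of colour $i$ is a connected component, possibly a single node, of the graph obtained from $B$ by keeping only the edges of colour $i$.

\begin{lemma}
\label{lem:rays}
A drawing is injective, and two nodes lie on the same ray of direction $i$ if and only if they belong to the same strand of colour $i$. There are $n-m_i$ rays of direction $i$, and $(d-1)n+1$ rays in all.
\end{lemma}

\begin{proof}
The coordinates of $p(v)$ name the last node of each colour on the path to $v$. The deepest of these nodes is $v$, so $p$ is injective. In the same way, the coordinates other than the $i$th determine, and are determined by, the last node of this path which is not of colour $i$. That node is the top of the strand of $v$. Hence rays of direction $i$ correspond to nodes not of colour $i$, and $\sum_i(n-m_i)=dn-(n-1)$.
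\end{proof}

In a $d$-ary tree the strands are chains, so the edges join consecutive points on rays. The tree can then be read from the set of points.

General coloured trees reduce to this case. Let $\theta$ be a choice of a total order on each strand of $B$, in which ancestors come first. Relinking each strand as a chain in this order gives a $d$-ary tree $B_\theta$, with the same nodes and colours.

\begin{lemma}
\label{lem:straighten}
The set of drawings of $B$ is the disjoint union over $\theta$ of the sets of drawings of $B_\theta$. The same holds for increasing labellings.
\end{lemma}

\begin{proof}
A drawing of $B$ orders each strand by position along its ray, and an increasing labelling orders it by label. Those which induce $\theta$ are exactly the drawings, respectively the increasing labellings, of $B_\theta$.
\end{proof}

\subsection{Planar tableaux}

For $d=2$ we view $x_1$ as the column index and $x_2$ as the row index, with the root at the top left. Pointed diagrams on binary trees are then the tree-like tableaux of~\cite{ABN}. The rays are the rows and columns, and each ends at one boundary edge.

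We recall $\ip(T,r)$. If $r$ is a row, insert a new column across its end, by adding a cell to $r$ and to each row above it. If $r$ is a column, insert a row in the symmetric way. Put a point in the new cell of $r$. Finally, consider the rightmost point of $T$ lying at the bottom of its column. If the end of $r$ is to the Southwest of that point, add a ribbon of empty cells running from the right of the new point to just below that point.

\begin{thm}[{\cite[Theorem 2.3]{ABN}}]
\label{thm:ABN}
$\ip$ is a bijection from pairs $(T,r)$, where $T$ is a planar tableau of size $n$ and $r$ is a ray of $T$, to planar tableaux of size $n+1$.
\end{thm}

A planar tableau $T$ of size $n$ therefore has a unique history $T^0,\ldots,T^{n-1}=T$, where $T^j$ has size $j+1$. By following rows and columns through the insertions, we regard the cells of $T^j$ as cells of $T$. Define the \emph{date} of a cell $c$ of $T$ by
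\[
\tau_T(c)=\min\{j: c\le c'\text{ for some cell }c'\text{ of }T^j\}.
\]
This function is weakly increasing in $c$.

\begin{prop}
\label{prop:planar}
For every $2$-coloured tree $B$, labelling each node by the date of its point is a bijection from pointed diagrams on $B$ to increasing labellings of $B$.
\end{prop}

\begin{proof}
The point created in $T^j$ lies beyond the end of a ray of $T^{j-1}$. No cell of $T^{j-1}$ is therefore greater than or equal to it, and its date is $j$. Each insertion attaches a leaf to the last point of the chosen ray. For binary $B$, Theorem~\ref{thm:ABN} thus says that tableaux on $B$ correspond to the orders in which $B$ can be built leaf by leaf; this is the bijection of~\cite[Section 4.2]{ABN}. The general case follows from Lemma~\ref{lem:straighten}.
\end{proof}

\section{The insertion in dimension $d$}
\label{sec:insertion}

In a planar diagram, each row is an initial segment of the first row. In other words, it is a stage in the growth of a one-dimensional tableau. This is the property that we carry to higher dimensions.

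\subsection{Main Result}

Let $T$ be a pointed diagram on $B$, with diagram $F\subset\NN^d$ and $d\ge2$. Write its cells as $(y,z)$ with $y\in\NN^{d-1}$, and call $z$ the \emph{height}. The \emph{layers} of $T$ are the sets $F_z=\{y:(y,z)\in F\}$ for $0\le z\le m_d$. The \emph{floor} of $T$ is $F_0$ together with the projections of all the points of $T$.

Two trees are derived from $B$. The tree $B/d$ is obtained by contracting the edges of colour $d$, so its nodes are the nodes of $B$ not of colour $d$. The floor is a pointed diagram on $B/d$. The $2$-coloured tree $B^\flat$ is obtained by replacing all colours less than $d$ by $1$, and the colour $d$ by $2$.

\begin{defi}[Tree-like tableau]
\label{defi:tlt}
In dimension $1$, every pointed diagram is a tree-like tableau, and the date of the cell $x$ is $x$. In dimension $d\ge2$, a pointed diagram $T$ is a \emph{tree-like tableau} if:

(1) its floor $S$ is a tree-like tableau of dimension $d-1$;

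(2) each of its layers is a \emph{stage} of $S$, that is, a set $S_j=\{y\in F_0:\tau_S(y)\le j\}$.

The \emph{profile} $P$ of $T$ is then the image of its cells and points under the map
\[
\pi(y,z)=(\tau_S(y),z),
\]
and the \emph{dates} of $T$ are given by $\tau_T=\tau_P\circ\pi$.
\end{defi}

Lemma~\ref{lem:fundamental} will show that $P$ is a planar tableau, so that $\tau_P$ is defined. The definition involves only the diagram and the set of points. We denote by $\TLT^d_n$ the set of tableaux with $n$ points, each taken with its $d$-ary tree. For $d=2$, both conditions always hold and $\pi$ is the identity, so we recover the planar tableaux and their dates.

As an example, take the points $000,100,010,001$. The floor is either the hook, whose cells $00,01,10$ have dates $0,1,2$, or the square, whose cells $00,10,01,11$ have dates $0,1,2,2$. Each has three stages. So six of the nine diagrams containing these points give tableaux, and their sets of empty cells are
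\[
\emptyset,\quad\{011\},\quad\{011,101\},\quad\{110\},\quad\{110,101\},\quad\{110,101,011,111\}.
\]

\begin{defi}[$\ip_d$]
\label{defi:insertion}
Let $T\in\TLT_n^d$ have tree $B$ and profile $P$. Let $r$ be a ray of direction $i$, and let $v$ be the last node on $r$.

(1) Let $B^+$ be obtained from $B$ by giving $v$ a child of colour $i$.

(2) Let $r'$ be the column of $v$ in $P$ if $i=d$, and the row of $v$ otherwise. Put $P^+=\ip(P,r')$, and assign its new point to the new node. This is a pointed diagram on $(B^+)^\flat$.

Then $\ip_d(T,r)$ is the unique tableau on $B^+$ with profile $P^+$.
\end{defi}

The last step is explicit. The order of the columns of $P^+$ is the order in which the floor must be built, one dimension lower. The lengths of the rows of $P^+$ say which stages to take as layers.

\begin{thm}
\label{thm:insertion}
For all $d\ge2$ and $n\ge1$, $\ip_d$ is a bijection between:

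(A) the pairs $(T,r)$, where $T\in\TLT^d_n$ and $r$ is one of its $(d-1)n+1$ rays, and

(B) the set $\TLT^d_{n+1}$.

Its effect on the tree is to add a leaf on $r$. For $d=2$ it coincides with $\ip$.
\end{thm}

The theorem rests on the following lemma, which also justifies the two definitions.

\begin{lemma}
\label{lem:fundamental}
Let $B$ be a $d$-coloured tree of size $n$.

(a) If $d\ge2$, taking the profile is a bijection from tableaux on $B$ to pointed diagrams on $B^\flat$.

(b) For a tableau $T$ on $B$, the function $\tau_T$ is weakly increasing, with values in $\{0,\ldots,n-1\}$. Labelling each node by its date is a bijection from tableaux on $B$ to increasing labellings of $B$.
\end{lemma}

\begin{proof}
For $d=1$, a drawing is the same thing as an increasing labelling, and (b) is clear. Let $d\ge2$, assume (b) in dimension $d-1$, and let $k$ be the size of $B/d$.

A drawing of $B$ consists of a drawing of $B/d$ and an order on the nodes of colour $d$ in which ancestors come first. A drawing of $B^\flat$ consists of an increasing labelling of $B/d$ and an order of the same kind. By induction, the possible floors $S$ correspond bijectively, through their dates, to the increasing labellings of $B/d$. So choosing the floor and the drawing $p$ of $T$ is equivalent to choosing a drawing of $B^\flat$, and this drawing is $\pi\circ p$.

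Fix these choices. The stages $S_0\subset S_1\subset\cdots\subset S_{k-1}=F_0$ are diagrams, because $\tau_S$ is weakly increasing. They are distinct, because $S_j$ contains exactly $j+1$ points of $S$. A diagram $F$ of the required format, with bottom layer $F_0$ and satisfying condition (2), is thus given by $F_z=S_{j_z}$ for a unique sequence
\[
k-1=j_0\ge j_1\ge\cdots\ge j_{m_d}\ge0,
\]
and every such sequence occurs. The same sequences describe the planar diagrams of format $(k-1,m_d)$, through $\pi(F)=\{(j,z):j\le j_z\}$. Finally, for $y\in F_0$,
\[
(y,z)\in F\iff\tau_S(y)\le j_z\iff\pi(y,z)\in\pi(F).
\]
Hence $F$ contains the points of $p$ if and only if $\pi(F)$ contains those of $\pi\circ p$. This proves (a).

The maps $\pi$ and $\tau_P$ are weakly increasing, hence so is $\tau_T$. Each node has the same date in $T$ and in $P$, and the trees $B$ and $B^\flat$ have the same increasing labellings. So (b) follows from (a) and Proposition~\ref{prop:planar}.
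\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insertion}]
By Lemma~\ref{lem:fundamental}(b), dates identify $\TLT_n^d$ with the set of increasingly labelled $d$-ary trees of size $n$. By Lemma~\ref{lem:rays}, the rays correspond to the pairs $(v,i)$ such that $v$ has no child of colour $i$.

The history of $P^+$ is that of $P$ followed by one more step. So the old nodes keep their dates, and the new node gets the date $n$. On labelled trees, $\ip_d$ therefore attaches a leaf labelled $n$ at the free place $(v,i)$. This is a bijection, whose inverse removes the node of largest date. For $d=2$ we have $P=T$ and $r'=r$, which gives the last claim.
\end{proof}

\begin{cor}
We have $|\TLT_n^d|=\prod_{j=1}^{n-1}\bigl((d-1)j+1\bigr)$, and the number of tableaux with a given tree is $n!/\prod_vh_v$.
\end{cor}

Composing with the classical bijection for increasing $d$-ary trees (see~\cite{JKP}), we also get a tree-preserving bijection from $\TLT_n^d$ to the $(d-1)$-Stirling permutations of order $n$.

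The next proposition shows that our tableaux contain both families from which we started.

\begin{prop}
\label{prop:boxes}
(a) Every drawing, taken with the box of its format, is a tableau.

(b) A pointed diagram contained in a hyperplane $x_i=0$ is a tableau of dimension $d$ if and only if it is a tableau of dimension $d-1$, and the dates agree. In particular, the tableaux lying in any coordinate plane are the planar tableaux.
\end{prop}

\begin{proof}
(a) The floor is a box, hence a tableau by induction, and each layer is its last stage.

(b) In a planar tableau with a single row or a single column, the dates are $0,1,2,\ldots$ in order. This settles $d=2$. It also settles the case $i=d$, where there is one layer and the profile is a single row. If $i<d$ and $d\ge3$, apply the induction hypothesis to the floor: its stages, and hence the profile, are the same in both dimensions.
\end{proof}

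\begin{rem}
\label{rem:local}
$\ip_d$ always preserves the relative heights of the old points. If $r$ has direction $d$, the floor is unchanged too. A layer is then inserted just above the end of $r$, and the ribbon enlarges some layers.

For the other rays, the new node may enter in the middle of the history of the floor, and this can reorder old points. Take the tableau with points $000,020,100,110,021$ and layers $\{00,10,01,11,02\}$ and $\{00,10,01,02\}$. Insertion on the ray of direction $2$ through $021$ moves the points $020$ and $110$ to $010$ and $130$.
\end{rem}

\subsection{Refined enumeration}

Let $\ax_i(T)$ be the number of non-root points of $T$ on the $i$th axis. By Lemma~\ref{lem:rays} it depends only on the tree. Insertion on the $i$th axis increases $\ax_i$ by one, and insertion on the $(d-1)(n-1)$ rays which are not axes changes none of these numbers. Therefore
\begin{equation}
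\sum_{T\in\TLT^d_n}\ \prod_{i=1}^d t_i^{\ax_i(T)}=\prod_{j=0}^{n-2}\bigl(t_1+\cdots+t_d+(d-1)j\bigr).
\end{equation}

To count by format, put $E_n=\sum_{T\in\TLT_n^d}\prod_i u_i^{\,n-m_i(T)}$, so that $u_i$ marks the rays of direction $i$. Insertion on such a ray creates one ray in each other direction. Hence
\begin{equation}
E_1=u_1\cdots u_d,\qquad E_{n+1}=u_1\cdots u_d\sum_{i=1}^d\frac{\partial E_n}{\partial u_i}.
\end{equation}
For $d=2$ these are the enumeration by left and top points and the Eulerian enumeration by rows given in~\cite{ABN}.

\subsection{Edges of higher dimension}

Non-ambiguous trees of dimension $(d,k)$ are defined in~\cite{ABDHL} for all $1\le k\le d$. The underlying tree $M$ now carries a $k$-subset of $\{1,\ldots,d\}$ on each non-root node, with distinct subsets on siblings. For each $i$, one orders the nodes whose subset contains $i$, compatibly with ancestry.

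Replace each edge of $M$ by a path of $k$ edges, coloured by the elements of its subset in increasing order, and call the result $M^\circ$. The non-ambiguous trees on $M$ are then the drawings of $M^\circ$. Define the \emph{tableaux of dimension $(d,k)$} on $M$ to be the tableaux on $M^\circ$. Lemma~\ref{lem:fundamental} and Proposition~\ref{prop:boxes} hold for all coloured trees, and give the following.

\begin{cor}
The box-shaped tableaux of dimension $(d,k)$ are the non-ambiguous trees of dimension $(d,k)$. If $M$ has size $n$, the number of tableaux on $M$ is
\[
\frac{(k(n-1))!}{\prod_{v\ne\mathrm{root}}kh_v\,(kh_v-1)\cdots(kh_v-k+1)}.
\]
\end{cor}

For $1<k<d$, a family containing all non-ambiguous trees cannot be generated with one insertion per free place of $M$. Indeed, take $k$-subsets $I,J$ with $|I\cap J|=k-1$. The tree with two branches, carrying $I,J$ and $J,I$, has $4\cdot6^{k-1}$ non-ambiguous trees but only $6$ increasing labellings.

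\section{Classes of diagrams}
\label{sec:classes}

We now show that in dimension at least $3$ the allowed diagrams must depend on the points.

A \emph{weight} is a nonnegative function $\omega$ on the diagrams of $\NN^d$, equal to $1$ on the one-cell diagram. A pointed diagram gets the weight of its diagram. We say that $\omega$ has the \emph{hook property} if, for every $d$-ary tree $B$, the pointed diagrams on $B$ have total weight $\inc(B)$. By Lemma~\ref{lem:straighten}, this then holds for all $d$-coloured trees. In the plane, the constant weight $1$ has the hook property.

\begin{thm}
\label{thm:noclass}
Let $d\ge3$. No weight with values in $\{0,1\}$ has the hook property.

Consequently, let $\mathcal F$ be any class of diagrams containing the one-cell diagram, and let $\mathcal F_n$ be the set of pointed diagrams on $d$-ary trees of size $n$ whose diagram is in $\mathcal F$. Then there are no bijections $(T,r)\mapsto T'$, from the elements of $\mathcal F_n$ with a marked ray onto $\mathcal F_{n+1}$ for all $n$, which add to the tree a leaf on $r$.
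\end{thm}

We first put the hook property in probabilistic form. Let $\omega$ have this property, fix a format $m$, and put $N=m_1+\cdots+m_d$. Consider the tree of format $m$ made of one chain of each colour attached to the root. It has a single drawing, which lies in every diagram of format $m$. So these diagrams have total weight $N!/\prod_i m_i!$.

Choose a diagram $F$ of format $m$ with probability proportional to $\omega$. Let $V$ be a set with $m_i$ elements of colour $i$ for each $i$. Number the elements of each colour $i$ by $1,\ldots,m_i$ uniformly at random, independently of $F$ and of the other colours.

\begin{lemma}
\label{lem:prob}
Let $B$ be a coloured tree whose set of non-root nodes is $V$. The probability that the numbering defines a drawing of $B$ contained in $F$ is $\prod_{v\in V}1/h_v$.
\end{lemma}

\begin{proof}
The pairs formed by a diagram and a numbering have total weight $N!$. The favourable ones have total weight $\inc(B)=N!/\prod_{v\in V}h_v$.
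\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noclass}]
Suppose that bijections as in the second statement exist. Then the number $t(B)$ of objects with tree $B$ satisfies $t(B)=\sum_v t(B-v)$, summed over the leaves, and so $t(B)=\inc(B)$. It is therefore enough to prove the first statement. By using only three colours we may take $d=3$.

Suppose that $\omega$ is the indicator of a class and has the hook property. The class has $7!/(3!\,3!)=140$ diagrams of format $(3,3,1)$. Let $V$ consist of $x_0,x_1,x_2$ of colour $1$, of $y_0,y_1,y_2$ of colour $2$, and of $z$ of colour $3$. Write $X_j$ and $Y_j$ for the numbers given to $x_j$ and $y_j$, and consider the events
\[
A_j:\ (X_j,0,1)\in F,\qquad A'_j:\ (0,Y_j,1)\in F,\qquad C:\ (X_0,Y_0,0)\in F.
\]

Attach $s$ of the six nodes $x_j,y_j$ to $z$, and all other nodes to the root. By Lemma~\ref{lem:prob}, any $s$ of the six events $A_j,A'_j$ hold together with probability $1/(s+1)$. By inclusion--exclusion, the probability that $s$ given ones hold and $t$ other given ones fail is
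\begin{equation}
\label{eq:beta}
\int_0^1u^s(1-u)^t\,du=\frac{s!\,t!}{(s+t+1)!}.
\end{equation}
If the $s$ nodes do not include $x_0$ or $y_0$, we can also make $y_0$ a child of $x_0$. This adds the condition $C$ and halves the probability. Let $D$ be the event that $A_1,A_2,A'_1,A'_2$ all fail. Inclusion--exclusion now gives $\PP(C\cap D)=\PP(D)/2=1/10$. Both $C$ and $D$ depend only on the triple $(F,X_0,Y_0)$, which takes $1260$ equally likely values. So \emph{exactly $126$ triples satisfy $C$ and $D$}.

We count these triples in a second way. Let $a$ and $b$ be the largest integers with $(a,0,1)\in F$ and $(0,b,1)\in F$. They are the numbers of events $A_j$ and $A'_j$ that hold. Thus $D$ means that
\[
(a=0\ \text{ or }\ a=X_0=1)\quad\text{and}\quad(b=0\ \text{ or }\ b=Y_0=1).
\]
By~\eqref{eq:beta}, the number of diagrams of the class with given $(a,b)$ is
\[
140\binom3a\binom3b\frac{(a+b)!\,(6-a-b)!}{7!}.
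\]
This equals $20,10,10,12$ for $(a,b)=(0,0),(1,0),(0,1),(1,1)$ respectively.

Let $\lambda=\{(x,y):x,y\ge1,\ (x,y,0)\in F\}$. It is one of the $20$ partitions contained in a $3\times3$ square, and $C$ means that $(X_0,Y_0)\in\lambda$. When $ab=0$, the diagram $F$ is determined by $a$, $b$ and $\lambda$.
\begin{itemize}
\item For $(a,b)=(0,0)$, all $20$ partitions must occur. Their mean size is $9/2$, so they give $90$ triples.
\item For $(a,b)=(1,0)$, ten distinct partitions occur. Each gives one triple for each of its cells with $x=1$. There are $1,3,6,10$ partitions with respectively $0,1,2,3$ such cells, so we get at least $3+12=15$ triples. The same holds for $(a,b)=(0,1)$.
\item For $(a,b)=(1,1)$, each diagram containing $110$ gives one triple. Only one diagram with $a=b=1$ does not contain $110$, so we get at least $11$ triples.
\end{itemize}
The total is at least $90+15+15+11=131$, a contradiction.
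\end{proof}

It would not help to allow several copies of each diagram, distinguished by a decoration, unless their number grows exponentially.

\begin{prop}
\label{prop:exponential}
There is a constant $\kappa>1$ such that, for all large $\ell$, every weight in dimension $3$ with the hook property exceeds $\kappa^\ell$ on some diagram of format $(\ell,\ell,\ell)$.
\end{prop}

\begin{proof}
Keep the notation of the previous proof, with $\ell$ nodes of each colour. Now $D$ is the event that all $A_j,A'_j$ with $j\ne0$ fail. Arrange the nodes of colour $3$ in a chain attached to the root, and let $z$ be the first of them. The chain is numbered in order with probability $1/\ell!$, independently of everything else. So Lemma~\ref{lem:prob} shows that $s$ given events among the $A_j,A'_j$ hold with probability $\ell/(\ell+s)$.

The integral in~\eqref{eq:beta} is therefore taken against $\ell u^{\ell-1}du$. As before $\PP(C\mid D)=1/2$. Evaluating the integrals, we find that $\PP(a=1\mid D)=\ell/(3\ell-1)>1/3$, and that the diagrams with $a=b=0$ have total weight $\binom{2\ell}{\ell}$. These diagrams always satisfy $D$. Hence, given $D$, each diagram $F$ has probability at most $\omega(F)/\binom{2\ell}\ell$.

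Call $\lambda$ \emph{typical} if it has at least $0.49\ell^2$ cells and its first row and first column have at least $0.99\ell$ cells each. By Hoeffding's inequality applied to the boundary path, only an exponentially small fraction of the $\binom{2\ell}\ell$ partitions in the square are not typical. A diagram with $a,b\le1$ is determined by $\lambda$ and by its heights above $10$, $01$ and $11$, so at most $(\ell+1)^3$ of them share a given $\lambda$. Suppose that $\omega\le\kappa^\ell$ on this format, with $\kappa$ close enough to $1$. Then, given $D$, the partition $\lambda$ is typical with probability $1-o(1)$.

Given $D$ and a diagram with typical $\lambda$, the event $C$ has probability at least $0.99$ if $a=1$, and at least $0.49$ if $a=0$. So $\PP(C\mid D)\ge\frac13\cdot0.99+\frac23\cdot0.49-o(1)$, which exceeds $1/2$ for large $\ell$.
\end{proof}

\section{Weighted diagrams and local insertions}
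\label{sec:weights}

Let $T$ be a pointed diagram on a $d$-ary tree. Let $r$ be a ray of direction $i$, and let $c$ be its last cell in the diagram. Open a new slice after $c$, by adding $1$ to every $i$th coordinate larger than $c_i$, and put a new point at $c+\ee_i$. This gives a drawing $T\oplus r$ of the tree with a leaf added on $r$.

\begin{defi}[Local insertion]
A \emph{local insertion} for a weight $\omega$ assigns to each pair $(T,r)$ with $\omega(T)>0$ a random pointed diagram with drawing $T\oplus r$, in such a way that
\begin{equation}
\label{eq:local}
\sum_{(T,r)}\omega(T)\,\PP\bigl((T,r)\mapsto T'\bigr)=\omega(T')
\end{equation}
for every pointed diagram $T'$ on a $d$-ary tree of size at least $2$.
\end{defi}

Theorem~\ref{thm:ABN} says that $\ip$ is a deterministic local insertion for the constant weight in the plane. Summing~\eqref{eq:local} over all $T'$ with a given tree shows, by induction on the size, that a weight with a local insertion has the hook property.

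\subsection{The volume weight}

Fix a format $m$ and put $N=m_1+\cdots+m_d$. Let $\Omega_m\subset\mathbb R^N$ be the set of arrays $\xi$ made of $d$ lists
\[
0=\xi_{i,0}<\xi_{i,1}<\cdots<\xi_{i,m_i}<1\qquad(1\le i\le d).
\]
The \emph{level} of a cell $x\le m$ is $\sum_i\xi_{i,x_i}$. The cells of level at most $1$ form a diagram $F(\xi)$ of format $m$. We define
\[
\omega^*(F)=N!\,\vol\{\xi\in\Omega_m:F(\xi)=F\}.
\]

\begin{thm}
\label{thm:volume}
The weight $\omega^*$ equals $1$ on boxes and on diagrams contained in a coordinate plane. In every dimension it has a local insertion, which keeps all the old cells and commutes with permutations of the coordinates.
\end{thm}

\begin{proof}
The diagram $F(\xi)$ is a box when the $N$ positive differences $\xi_{i,a}-\xi_{i,a-1}$ have sum at most $1$. This is a simplex of volume $1/N!$. In the plane, the diagrams of format $m$ correspond bijectively to the interleavings of the numbers $\xi_{1,a}$ with the numbers $1-\xi_{2,b}$, for $a,b\ge1$. Each interleaving also has volume $1/N!$.

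Let $\mathcal X_n$ be the space of pairs $(p,\xi)$, where $p$ is a drawing of a $d$-ary tree of size $n$, the array $\xi$ has the same format, and $F(\xi)$ contains the points. Give it the measure $(n-1)!\,d\xi$. The image of this measure under $(p,\xi)\mapsto(p,F(\xi))$ is $\omega^*$. From now on we ignore null sets, so that distinct cells have distinct levels and no cell has level $1$.

Take $(p,\xi)\in\mathcal X_n$, a ray $r$ of direction $i$ with last cell $c$ in $F(\xi)$, and a number $u\in(0,1)$. Put $T=(p,F(\xi))$. The number $t=1-\sum_{j\ne i}\xi_{j,c_j}$ is larger than $\xi_{i,c_i}$, and smaller than the next term of the $i$th list if there is one. Insert $t$ in that list, and multiply all the numbers by $s=u^{1/n}$. Call the result $\xi'$. The new point of $T\oplus r$ now has level $s$, and all the old cells have smaller levels. So $(T\oplus r,\xi')\in\mathcal X_{n+1}$, and $F(\xi')$ contains the old cells.

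This map is a bijection onto $\mathcal X_{n+1}$. Indeed, in an element of $\mathcal X_{n+1}$, the point of largest level $s$ is a leaf. Remove it with its slice, and divide all the numbers by $s$. The remaining points have level less than $1$. The remaining numbers are also less than $1$, since every slice contains a point. The removed point would have level exactly $1$, so it lay just after the last cell of its ray. We have recovered $p$, $\xi$, $r$ and $u=s^n$.

The map $(\xi,s)\mapsto\xi'$ is $(\xi,s)\mapsto(s\xi,s)$ followed by a linear map of determinant $\pm1$. Hence
\[
n!\,d\xi'=n!\,s^{n-1}\,d\xi\,ds=(n-1)!\,d\xi\,du,
\]
and the bijection preserves measure.

Given $(T,r)$, choose $\xi$ uniformly among the arrays that give the diagram of $T$, choose $u$ uniformly in $(0,1)$, and output $(T\oplus r,F(\xi'))$. Preservation of measure gives~\eqref{eq:local}. The rule treats all coordinates alike.
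\end{proof}

This construction is a geometric form of the classical embedding of increasing trees in a Yule process (see~\cite{CR} for the binary case), with the level in the role of time.

\subsection{Uniqueness}

Call a weight with the hook property \emph{consistent} if the following holds whenever $m_i\ge1$. Take the random diagram of format $m$ of Section~\ref{sec:classes}, and delete a uniformly chosen slice $x_i=a$ with $1\le a\le m_i$. The result is then distributed as the random diagram of format $m-\ee_i$.

For $\omega^*$, the lists of $\xi$ are the order statistics of independent uniform variables. So $\omega^*$ is consistent, and in particular so is the constant weight in the plane.

\begin{thm}
\label{thm:unique}
In every dimension, $\omega^*$ is the only consistent weight with the hook property.
\end{thm}

The proof is a second moment argument, of a kind used for graph limits in~\cite{LS}.

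\begin{proof}
In the setting of Lemma~\ref{lem:prob}, a set $S\subset V$ of elements of distinct colours names a cell: its coordinates are the numbers of these elements, and $0$ for the missing colours. Call $S$ a \emph{face} if this cell is in $F$. By consistency, the laws of the orders and faces are compatible with restriction to subsets of $V$. By Kolmogorov's theorem, we may thus let $V$ have countably many elements of each colour. The resulting law is invariant under permutations that preserve colours.

The orders on the colour classes are independent and uniform. So the limiting proportions $U_v$ of elements preceding $v$ in its class exist, are independent and uniform on $[0,1]$, and induce the orders.

Say that $w\notin S$ \emph{extends} $S$ if two conditions hold. First, $w$ comes after the element of $S$ of the same colour, if there is one. Second, we get a face by substituting $w$ for that element, or by adding $w$ if there is none. By de Finetti's theorem, the elements of colour $i$ that extend $S$ have a limiting proportion $f_i(S)$.

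Apply Lemma~\ref{lem:prob} to a chain through the elements of $S$, with two leaves of colours $i$ and $j$ attached at its end. The event in that lemma is that both leaves extend $S$. Averaging over the choice of the leaves gives
\[
\EE\bigl[f_i(S)f_j(S)\bigr]=\frac2{(|S|+2)!}
\]
for all $i$ and $j$, equal or not. Hence $\EE[(f_i(S)-f_j(S))^2]=0$, and almost surely all the $f_i(S)$ have a common value $f(S)$.

We show by induction on $|S|$ that, almost surely, $f(S)=\max(0,1-\sum_{v\in S}U_v)$, and $S$ is a face exactly when $\sum_{v\in S}U_v<1$. This is clear for $S=\emptyset$. Let $v$ have a colour $i$ missing from $S$. The elements $w$ of colour $i$ for which $S\cup\{w\}$ is a face form an initial segment of the order, of proportion $f(S)$. By induction $U_v\ne f(S)$ almost surely. So $S\cup\{v\}$ is a face exactly when $U_v<f(S)$, and $f_i(S\cup\{v\})=\max(0,f(S)-U_v)$. This completes the induction.

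The random diagram of each format is therefore $F(\xi)$ for a uniform $\xi$. The hook property fixes the total weight of each format, so $\omega=\omega^*$.
\end{proof}

\subsection{Integer weights}

Fractions cannot be avoided in Theorem~\ref{thm:volume}. Here we assume neither consistency nor symmetry.

\begin{thm}
\label{thm:parity}
An integer-valued weight with a local insertion exists if and only if $d\le2$.
\end{thm}

\begin{proof}
For $d\le2$ take the constant weight. For the converse we may assume $d=3$. Let $\omega$ have a local insertion. For a list of cells, let $W(\cdots)$ be the total weight of the diagrams which contain them and have the format of their bounding box.

The point sets $\{000,001,101,011,200\}$ and $\{000,001,201,011,100\}$ are the two drawings of a tree with $8$ increasing labellings. The set $\{000,001,101,201,011\}$ is the only drawing of a tree with $3$ increasing labellings. The hook property gives $W(101,011,200)+W(201,011)=8$ and $W(201,011)=3$, so
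\begin{equation}
\label{eq:five}
W(101,011,200)=5.
\end{equation}

Now consider the drawings
\[
p=\{000,001,101,021,200,210\},\qquad p'=\{000,001,101,021,010,210\}.
\]
Both have the leaves $101$, $021$ and $210$, so they lie in the same diagrams. Sum~\eqref{eq:local} over these diagrams, once for $p$ and once for $p'$. This writes $W(101,021,210)$ in two ways as a sum of three terms, one for each leaf. The term of a leaf is the total weight of the pointed diagrams $T$ for which $T\oplus r$ is the given drawing, with that leaf as its new point.
\begin{itemize}
\item For the leaf $101$, we get in both cases the diagrams of format $(1,2,1)$ containing $021$ and $110$ but not $101$.
\item For the leaf $021$, we get in both cases the diagrams of format $(2,1,1)$ containing $101$, $210$ and $011$.
\item In $p$, the leaf $210$ has colour $2$. Removing its slice leaves the maximal points $101,011,200$, and the ray must end at $200$. The term is $W(101,011,200)-W(101,011,210)$.
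\item In $p'$, the leaf $210$ has colour $1$. Removing its slice leaves the maximal points $101,021$, and the ray must end at $110$. The term is $W(101,021,110)$.
\end{itemize}
The last two terms must therefore be equal. Put
\[
\gamma_0=W(210,101,011),\quad\gamma_1=W(021,110,101),\quad\gamma_2=W(102,011,110).
\]
With~\eqref{eq:five} we obtain $\gamma_0+\gamma_1=5$. The same argument, with the coordinates permuted cyclically, gives $\gamma_1+\gamma_2=5$ and $\gamma_2+\gamma_0=5$. Hence $\gamma_0=5/2$, and $\omega$ is not integer-valued.
\end{proof}

\section{Further questions}
\label{sec:conclusion}

The planar insertion has three features: it is a bijection, its diagrams do not depend on the points, and it is local. In every dimension, Theorem~\ref{thm:insertion} keeps the first feature, and Theorem~\ref{thm:volume} keeps the second and third. For $d\ge3$, Theorem~\ref{thm:noclass} shows that the first two are incompatible for insertions that respect trees. We have not settled the remaining combination. Is there a family of pointed diagrams in $\NN^3$, containing all those of box shape, with an insertion that is both bijective and local? Its allowed diagrams would have to depend on the points.

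We also do not know whether an integer weight can have the hook property when $d\ge3$. By Proposition~\ref{prop:exponential} it would take exponentially large values. By Theorems~\ref{thm:volume}, \ref{thm:unique} and~\ref{thm:parity}, it would not be consistent and would have no local insertion.

Finally, planar tableaux counted by crossings give the stationary distribution of the PASEP. A tableau of dimension $d$ determines $d-1$ planar tableaux, namely its profile and the profiles of its successive floors, and so it has $d-1$ crossing numbers. It would be interesting to know whether these describe a particle system.

\end{document}
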